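\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{lem}[theo]{\textsc{Lemma}}
\theoremstyle{remark}
\newtheorem{rem}{\textsc{Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of universality persistence]{Weak anharmonicity in a noisy Hamiltonian lattice field model: a short proof of universality persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to \cite{BGJS}, the energy of a harmonic lattice field with exchange noise keeps its $\frac32$-L\'evy behavior when a quartic term of size $n^{-b}$, $b>\frac14$, is added to the potential. We give a short proof of this theorem, and of the accompanying theorems on the volume. At each wave number, a geometric series turns the energy into an approximate eigenfunction of the generator. The anharmonic error is controlled by one Stein equation and one bound on products of centered functions.
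\end{abstract}

\maketitle

\section{Introduction}

One dimensional systems with several conservation laws often transport energy superdiffusively. Nonlinear fluctuating hydrodynamics \cite{S,SS} sorts them into universality classes. For the lattice field model of Bernardin and Stoltz \cite{BS}, with an even potential and at zero tension, the predicted behavior is diffusive for the volume and $\frac32$-L\'evy for the energy.

For a harmonic potential, the energy limit was established by Bernardin, Gon\c{c}alves and Jara \cite{BGJ}. Jara, Komorowski and Olla \cite{JKO} treated the harmonic chain with three conserved quantities by different techniques. Bernardin, Gon\c{c}alves, Jara and Simon \cite{BGJS} then allowed a weak quartic anharmonicity, and theirs is the result proved here. Their argument couples the energy to a quadratic field through two Poisson equations on $\Z^2$. It estimates the solutions by residue calculus, and the errors by orthogonal polynomials and $\mathcal H_{-1}$ norms. The volume requires additional block estimates. Gon\c{c}alves and Hayashi \cite{GH} later applied the same scheme to general potentials at high temperature.

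In this note we work with one wave number at a time. It is then enough to show that the conserved quantity is almost an eigenfunction of the generator. For the energy, the required corrector is $\sum_m\rho^{|m|}\omega_0\omega_m$, up to phases, where $\rho$ solves a quadratic equation. This replaces both Poisson equations and all the integral estimates. The anharmonic terms are handled by two facts. First, a product of centered functions of two or more sites has a small time integral. Second, modulo the range of the generator, the nonlinear part of the force is exactly a sum of such products. The triangle inequality then finishes the proof, for the energy and for the volume alike.

Several ingredients are borrowed. The use of a quadratic corrector is due to \cite{BGJ}. Lemma \ref{lem:force} is an exact version, based on Stein's equation \cite{St}, of an approximate decomposition of $\omega_x^3$ used for the volume in \cite[Section 5.2]{BGJS}. Lemma \ref{lem:KV} is a form of the Kipnis--Varadhan inequality \cite{KLO}. Bounds depending on the degree, as in Lemma \ref{lem:prod}, are familiar from exclusion processes \cite{LQSY}. We obtain them from flows, in the spirit of \cite{JM}, using the P\'olya urn flow of \cite{LP}. Apart from the construction of the dynamics, no result from these works is assumed.

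Sections \ref{sec:model} and \ref{sec:results} contain the model and the statements, and Section \ref{sec:tools} contains the estimates. The volume is treated in Section \ref{sec:volume} and the energy in Section \ref{sec:energy}, which does not depend on Section \ref{sec:volume}.

\medskip
\noindent\textbf{Notations:} $A\lesssim B$ means $|A|\le CB$. In Section \ref{sec:tools}, up to Lemma \ref{lem:force}, the constant $C$ is absolute. Afterwards it may depend on fixed macroscopic data, but never on $n$. Square roots are principal, and $\hat f(p)=\int f(u)\ee^{-ipu}du$.

\section{Model and notations}\label{sec:model}

\subsection{The perturbed lattice field}

For $\gamma\ge0$ and $\omega\in\R^\Z$, set
\[
U(u)=\frac{u^2}2+\gamma\frac{u^4}4,\qquad e_x=U(\omega_x),\qquad \xi_x=U'(\omega_x).
\]
Let $\omega^{x,x+1}$ be $\omega$ with the values at $x$ and $x+1$ swapped, and let $\nabla_xF(\omega)=F(\omega^{x,x+1})-F(\omega)$. The generator is
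\[
\cL=\cA+\cS,\qquad \cA=\sum_{x}(\xi_{x+1}-\xi_{x-1})\,\partial_{\omega_x},\qquad \cS=\sum_x\nabla_x .
\]
It acts on the space $\cC$ of smooth complex local functions whose derivatives of all orders grow at most polynomially. It commutes with the shifts $\tau_x$, where $\tau_x\omega_0=\omega_x$. The initial law is the product measure $\nu$ with marginals proportional to $\ee^{-\beta U(u)}du$. We write $\langle\cdot\rangle$ for its mean and $\|\cdot\|$ for the norm of $L^2(\nu)$.

As in \cite{BGJS}, we take for granted the usual construction of the equilibrium process $\omega(t)$ as a limit of finite chains, see \cite{BS,LLL}. It follows the vector field $\cA$, and $\omega_x,\omega_{x+1}$ are swapped at the rings of independent rate one Poisson clocks $\cN_x$. Its paths are right-continuous, its law is shift invariant, and $\omega(t)$ is a function of $\omega(s)$ and of the rings in $(s,t]$. Since both the flow and the swaps preserve $\nu$, the law of $\omega(t)$ given the clocks is $\nu$. The semigroup $P_t$ is a contraction of $L^2(\nu)$, and $P_tF-F=\int_0^tP_s\cL F\,ds$ for $F\in\cC$.

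\subsection{Correlation fields}

Let $\gamma=\gamma_n$ depend on the scaling parameter $n$, and fix $a>0$ and a real function $g\in C_c^\infty(\R)$. For real $f\in C_c^\infty(\R)$, the energy and volume correlation fields are
\begin{align*}
\mathbf E^n_t(f)&=\frac1n\sum_{x,y}f\big(\tfrac xn\big)g\big(\tfrac yn\big)\Cov\big(e_x(tn^a),e_y(0)\big),\\
\mathbf V^n_t(f)&=\frac1n\sum_{x,y}f\big(\tfrac xn\big)g\big(\tfrac yn\big)\Cov\big(\omega_x(tn^a),\omega_y(0)\big).
\end{align*}
Put $\chi=\langle\omega_0^2\rangle$ and $\mathbf c_n=-2-6\chi\gamma_n$. The volume field in the moving frame is
\[
\widetilde{\mathbf V}^n_t(f)=\mathbf V^n_t\big(f(\cdot-\mathbf c_ntn^{a-1})\big).
\]

\section{Statement of the main results}\label{sec:results}

Let $\gamma_n=cn^{-b}$ with $c,b>0$, and fix $t\ge0$ and $f,g\in C_c^\infty(\R)$. All limits are taken as $n\to\infty$.

\begin{theo}[Volume fluctuations]\label{theo:volume}
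\quad
\begin{enumerate}[1.]
\item If $a<1$, then $\mathbf V_t^n(f)\to\beta^{-1}\int fg$.
\item If $a=1$, then $\mathbf V_t^n(f)\to\beta^{-1}\int f(u-2t)g(u)\,du$.
\item If $a<\min(1+2b,2)$, then $\widetilde{\mathbf V}_t^n(f)\to\beta^{-1}\int fg$.
\item If $a=2$ and $b>\frac12$, then $\widetilde{\mathbf V}_t^n(f)\to\beta^{-1}\int g\,\ee^{t\Delta}f$.
\end{enumerate}
\end{theo}

\begin{theo}[Energy fluctuations]\label{theo:energy}
Assume that $b>\frac14$, and let
\[
\mathbf L=-\tfrac1{\sqrt2}\big((-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\big).
\]
\begin{enumerate}[1.]
\item If $a<\frac32$, then $\mathbf E_t^n(f)\to\frac1{2\beta^2}\int fg$.
\item If $a=\frac32$, then $\mathbf E_t^n(f)\to\frac1{2\beta^2}\int g\,\ee^{t\mathbf L}f$.
\end{enumerate}
\end{theo}

\begin{rem}
These are Theorems 3.1--3.3 of \cite{BGJS}, with two corrections that are forced by the case $t=0$. The prefactor $2/\beta^2$ printed there is the limiting variance of $\omega_0^2$, whereas that of $e_0$ is $1/(2\beta^2)$. Also, in the cases without evolution, the double integrals there must be read with the kernel $\delta(u-v)$.
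\end{rem}

\begin{rem}
Our proof of Theorem \ref{theo:energy} applies to any sequence with $\gamma_nn^{1/4}\sqrt{\log n}\to0$. This covers every $b>\frac14$, as in the theorem of \cite{BGJS}. For sequences which are not powers of $n$, it is logarithmically more restrictive than the condition $\gamma_n=o(n^{-1/4})$ discussed in that paper.
\end{rem}

The substitution $\omega\mapsto\sqrt\beta\,\omega$ changes $(\beta,\gamma)$ into $(1,\gamma/\beta)$, multiplies the energy by $\beta$, and preserves $\mathbf c_n$. We may therefore assume from now on that $\beta=1$ and $\gamma\le1$.

\section{Estimate tools}\label{sec:tools}

All moments of $\omega_0$ are bounded uniformly in $\gamma$, and integration by parts gives $\langle\xi_0F\rangle=\langle\partial_{\omega_0}F\rangle$. Taking $F=\omega_0$ and $F=\omega_0^3$, we get
\[
\chi=1+O(\gamma),\qquad \kappa:=\langle\omega_0^4\rangle/\chi=3+O(\gamma),\qquad \mu:=1/\chi=1+\gamma\kappa .
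\]
We split the force as
\begin{equation}\label{eq:split}
\xi_x=\mu\omega_x+\zeta_x,\qquad \zeta_x=\zeta(\omega_x),\qquad \zeta(u)=\gamma(u^3-\kappa u).
\end{equation}
Note that $\zeta$ is odd and that $\langle\omega_0\zeta_0\rangle=0$.

\subsection{Two seminorms}

Fix a wave number $k\in\R$, a time horizon $T\ge2$, and $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le1$. For $F\in\cC$, let
\[
F^N=\frac1{\sqrt N}\sum_{x=1}^N\ee^{ikx}\,\tau_x\big(F-\langle F\rangle\big),
\]
and define the seminorms
\[
\|F\|_k=\lim_{N\to\infty}\|F^N\|,\qquad
[F]=\limsup_{N\to\infty}\,\sup_{t\le T}\Big\|\int_0^t\ee^{-\lambda(t-s)}P_sF^N\,ds\Big\| .
\]
The first limit exists, with $\|F\|_k^2=\sum_x\ee^{ikx}\Cov(\tau_xF,\overline F)$. We write $F\equiv G$ when $\|F-G\|_k=0$. In particular
\begin{equation}\label{eq:shift}
\tau_yF\equiv\ee^{-iky}F .
\end{equation}
Dynkin's formula gives
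\begin{equation}\label{eq:duhamel}
\int_0^t\ee^{-\lambda(t-s)}P_s(\cL+\lambda)F^N\,ds=P_tF^N-\ee^{-\lambda t}F^N .
\end{equation}
Since $P_t$ is a contraction, we obtain
\begin{equation}\label{eq:basic}
[F]\le T\|F\|_k,\qquad [(\cL+\lambda)F]\le2\|F\|_k .
\end{equation}
By the first bound, $[F]$ depends only on the class of $F$ modulo $\equiv$, and $[\,\cdot\,]$ extends continuously to the completion of $\cC$ for $\|\cdot\|_k$. Infinite series are understood in this completion.

\subsection{Products of centered functions}

\begin{lem}\label{lem:KV}
Let $G_y\in\cC$ vanish for all but finitely many $y\in\Z$, and let $\varphi$ be continuous on $[0,t]$ with $|\varphi|\le1$. Then
\[
\Big\|\int_0^t\varphi(s)\,P_s\sum_y\nabla_yG_y\,ds\Big\|^2\le t\sum_y\|G_y\|^2 .
\]
\end{lem}

\begin{proof}
Consider
\[
M=\sum_y\int_0^t\varphi(s)\,G_y(\omega(s))\,\big(d\cN_y(s)-ds\big).
\]
At a ring of $\cN_y$ we have $G_y(\omega(s))=(G_y+\nabla_yG_y)(\omega(s-))$. Compensating the clocks shows that the function to be estimated is $\E[M\,|\,\omega(0)]$.

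Now $\omega(s)$ is independent of the clocks, and together with the rings after $s$ it determines the path after $s$. Hence the path and the rings after $s$ are independent of the rings up to $s$. In reversed time, $M$ is therefore a stochastic integral of left-continuous adapted processes against independent compensated Poisson processes. The isometry gives $\E|M|^2\le t\sum_y\|G_y\|^2$, and Jensen's inequality concludes the proof.
\end{proof}

A \emph{product of degree $r$} is a function $F=f_1(\omega_{x_1})\cdots f_r(\omega_{x_r})$ in $\cC$, where $x_1<\dots<x_r$ and every factor has mean zero. Products with different sets of sites are orthogonal.

\begin{lem}\label{lem:prod}
Let $F$ be a product of degree $r$. Uniformly in the positions of its sites,
\[
[F]\lesssim T^{3/4}\,\|F\|\quad\text{if } r\ge2,\qquad\quad [F]\lesssim\sqrt{T\log T}\,\|F\|\quad\text{if } r\ge3 .
\]
\end{lem}

\begin{proof}
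For $z=(z_1,z_2)$, let $F_z$ be obtained from $F$ by moving the first factor $z_1$ sites to the left and the last factor $z_2$ sites to the right. We let $z$ range over $\{0\}\times\Z_+$ if $r=2$, and over $\Z_+^2$ if $r\ge3$. In both cases some factor never moves, so the set of sites of $\tau_xF_z$ determines $(x,z)$. The functions $\tau_xF_z$ are thus orthogonal, and each has norm $\|F\|$.

For an edge $\epsilon$ going from $z=z(\epsilon)$ to $z'=z+(1,0)$ or $z'=z+(0,1)$, we have $F_{z'}-F_z=\nabla_{y(\epsilon)}F_z$, where $y(\epsilon)$ labels the bond crossed by the moving factor. Take a random path of bounded length made of such edges and starting at $(0,0)$. Let $\pi$ be the law of its endpoint, and let $J(\epsilon)$ be the probability that it uses $\epsilon$. Telescoping along the path and averaging gives
\[
F=\sum_z\pi(z)F_z-\sum_\epsilon J(\epsilon)\,\nabla_{y(\epsilon)}F_{z(\epsilon)} .
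\]
By orthogonality, the first sum has seminorm $\|\cdot\|_k$ equal to $\|\pi\|_{\ell^2}\|F\|$. The operation $(\cdot)^N$ turns the second sum into $\sum_y\nabla_yG_y$, with
\[
G_y=\frac1{\sqrt N}\sum_{\substack{1\le x\le N,\ \epsilon:\\ x+y(\epsilon)=y}}\ee^{ikx}J(\epsilon)\,\tau_xF_{z(\epsilon)} .
\]
The terms of a given $G_y$ are orthogonal, because two distinct edges leaving the same point have different labels $y(\epsilon)$. Hence $\sum_y\|G_y\|^2=\|J\|_{\ell^2}^2\|F\|^2$. By \eqref{eq:basic} and Lemma \ref{lem:KV},
\[
[F]\le\big(T\,\|\pi\|_{\ell^2}+\sqrt T\,\|J\|_{\ell^2}\big)\|F\| .
\]

For the first bound, let $L=\lceil\sqrt T\rceil$ and take a number of steps $(0,1)$ which is uniform in $\{0,\dots,L-1\}$. Then $\|\pi\|^2_{\ell^2}=1/L$ and $\|J\|_{\ell^2}^2\le L$.

For the second bound, let $L=\lceil T\rceil$ and run $L$ steps of P\'olya's urn: from $z$, increase $z_j$ by one with probability $(z_j+1)/(z_1+z_2+2)$. By induction, the position after $l$ steps is uniform on the $l+1$ points with $z_1+z_2=l$. So $\|\pi\|_{\ell^2}^2=1/(L+1)$. On the edges leaving level $l<L$, the values of $J$ add up to $1$ and are at most $1/(l+1)$. Therefore $\|J\|_{\ell^2}^2\le\sum_{l<L}(l+1)^{-1}\lesssim\log T$.
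\end{proof}

\subsection{The nonlinear part of the force}

The function $\zeta_0$ has degree one, so Lemma \ref{lem:prod} does not apply to it. The Hamiltonian dynamics allows us to gain one degree.

\begin{lem}\label{lem:force}
We have $[\zeta_0]\lesssim\gamma T^{3/4}$. Moreover, $[\zeta_0\omega_m]\lesssim\gamma\sqrt{T\log T}$ uniformly in $|m|\ge3$.
\end{lem}

\begin{proof}
The function
\[
\phi(u)=\ee^{U(u)}\int_u^\infty\zeta(v)\,\ee^{-U(v)}\,dv
\]
solves Stein's equation $U'\phi-\phi'=\zeta$. It is even, because $\zeta$ is odd. Since $U(u+v)-U(u)\ge v^2/2$ for $u,v\ge0$, we have $|\phi(u)|\lesssim\gamma(1+|u|^3)$. The equation then gives $|\phi'(u)|\lesssim\gamma(1+u^6)$, and polynomial bounds on the higher derivatives.

Write $\phi_x=\phi(\omega_x)$ and $\phi'_x=\phi'(\omega_x)$. Both are centered. Indeed $\phi'$ is odd, and integration by parts gives
\[
\langle\phi_0\rangle=\big\langle\omega_0(\xi_0\phi_0-\phi_0')\big\rangle=\langle\omega_0\zeta_0\rangle=0 .
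\]
Let $\Phi=\phi_0\omega_1$. Then $\cA\Phi=\phi_0'\omega_1(\xi_1-\xi_{-1})+\phi_0(\xi_2-\xi_0)$. Using $\zeta_0=\xi_0\phi_0-\phi_0'$, we find that $W:=\zeta_0+(\cL+\lambda)\Phi$ equals
\[
W=\phi_0'(\xi_1\omega_1-1)+\phi_0\xi_2-\xi_{-1}\phi_0'\omega_1+\phi_{-1}\omega_1+\omega_0\phi_1+\phi_0\omega_2+(\lambda-3)\phi_0\omega_1 .
\]
Each of these seven terms is a product of degree at least two, with sites in $\{-1,0,1,2\}$ and with norm $O(\gamma)$. The first claim follows from $\zeta_0=W-(\cL+\lambda)\Phi$, together with \eqref{eq:basic} and Lemma \ref{lem:prod}.

If $|m|\ge3$, no bond meets both $\{0,1\}$ and $\{m\}$. So $\cL$ obeys the Leibniz rule on $\Phi\omega_m$, and
\[
\zeta_0\omega_m=W\omega_m+\Phi\,\cL\omega_m-(\cL+\lambda)(\Phi\omega_m).
\]
Here $\cL\omega_m=\xi_{m+1}-\xi_{m-1}+\omega_{m+1}+\omega_{m-1}-2\omega_m$. The first two terms on the right are thus sums of twelve products in all, each of degree at least three and of norm $O(\gamma)$. Lemma \ref{lem:prod} applies to them, and \eqref{eq:basic} bounds the seminorm of the last term by $O(\gamma)$.
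\end{proof}

\subsection{Reduction to one wave number}

\begin{lem}\label{lem:reduction}
Let $\eta_x$ stand for $e_x$ or for $\omega_x$, and suppose that its variance $\sigma_n^2$ tends to $\sigma^2$. Let $0\le t_n\le T_n$ with $T_n\ge2$, and let $h_n\in\R$. Assume that for every $p\neq0$ there are numbers $\lambda=\lambda_n(p)$ such that, with $k=p/n$ and $T=T_n$,
\[
[(\cL+\lambda)\eta_0]\to0\qquad\text{and}\qquad \ee^{-\lambda t_n-iph_n}\to\psi(p).
\]
Then
\[
\frac1n\sum_{x,y}f\big(\tfrac xn-h_n\big)g\big(\tfrac yn\big)\Cov\big(\eta_x(t_n),\eta_y(0)\big)\longrightarrow\frac{\sigma^2}{2\pi}\int_\R\hat f(p)\,\overline{\hat g(p)}\,\psi(p)\,dp .
\]
\end{lem}

\begin{proof}
Let $K(x)=\Cov(\eta_x(t_n),\eta_0(0))$. By shift invariance and Bessel's inequality, $K\in\ell^2(\Z)$. The Fej\'er means of its Fourier series $\widehat K(k)=\sum_x\ee^{ikx}K(x)$ are
\[
\sum_{|x|<N}\Big(1-\frac{|x|}N\Big)\ee^{ikx}K(x)=\big\langle\overline{\eta_0^N}\;P_{t_n}\eta_0^N\big\rangle .
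\]
They converge to $\widehat K$ in $L^2$, hence almost everywhere along a subsequence. Since $\|\eta_0^N\|=\sigma_n$, we get $|\widehat K|\le\sigma_n^2$ almost everywhere. By \eqref{eq:duhamel} we also get, for almost every $p$,
\[
\big|\widehat K(p/n)-\sigma_n^2\,\ee^{-\lambda t_n}\big|\le\sigma_n\,[(\cL+\lambda)\eta_0].
\]
By Fourier inversion, the sum in the statement equals
\[
\frac1{2\pi}\int_{-\pi n}^{\pi n}f_n(p)\,\overline{g_n(p)}\,\ee^{-iph_n}\widehat K(p/n)\,dp,
\]
where
\[
f_n(p)=\frac1n\sum_xf\big(\tfrac xn-h_n\big)\ee^{-ip(x/n-h_n)},\qquad g_n(p)=\frac1n\sum_yg\big(\tfrac yn\big)\ee^{-ipy/n}.
\]
These Riemann sums are bounded and converge to $\hat f(p)$ and $\hat g(p)$. Two summations by parts give $|g_n(p)|\lesssim(1+p^2)^{-1}$ for $|p|\le\pi n$. Dominated convergence ends the proof.
\end{proof}

In the two remaining sections we fix $p\ne0$, take $n$ large, and set
\[
k=p/n,\qquad\theta=k/2,\qquad t_n=tn^a .
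\]

\section{Proof of the macroscopic limit for the volume field}\label{sec:volume}

In all four cases of Theorem \ref{theo:volume} we have $a<1+2b$ and $a\le2$. Take $T=(t+2)n^a$ and $\lambda=2i\mu\sin k+4\sin^2\theta$. By \eqref{eq:split} and \eqref{eq:shift},
\[
(\cL+\lambda)\omega_0\equiv-2i\sin k\;\zeta_0 .
\]
Lemma \ref{lem:force} gives $[(\cL+\lambda)\omega_0]\lesssim n^{3a/4-1-b}$. This tends to zero, because the exponent equals $\frac12(a-1-2b)+\frac14(a-2)$. Moreover,
\[
\lambda t_n=2i\mu pt\,n^{a-1}+p^2t\,n^{a-2}+o(1).
\]
We apply Lemma \ref{lem:reduction} with $\sigma^2=1$. For $h_n=0$ we find $\psi=1$ if $a<1$, and $\psi(p)=\ee^{-2ipt}$ if $a=1$. For $h_n=\mathbf c_ntn^{a-1}$, note that
\[
(2\mu+\mathbf c_n)\,n^{a-1}=2\gamma(\kappa-3\chi)\,n^{a-1}=O(n^{a-1-2b})\to0 .
\]
So $\psi=1$ if $a<2$, and $\psi(p)=\ee^{-p^2t}$ if $a=2$. This proves Theorem \ref{theo:volume}. \qed

\begin{rem}
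If $\mathbf c_n$ is replaced by the exact velocity $-2\mu$, the same lines show that there is no evolution for $a<\min(\frac43(1+b),2)$. For $b<\frac12$ this range is larger than the one in \cite{BGJS}.
\end{rem}

\section{Proof of the macroscopic limit for the energy field}\label{sec:energy}

\subsection{Strategy}

Let $a\le\frac32$, and take
\[
T=(t+2)\,n^{3/2},\qquad \lambda=\frac{k^2}{\sqrt{ik}}=\frac{|k|^{3/2}}{\sqrt2}\,(1-i\sgn k).
\]
Observe that $\mathbf L\,\ee^{ipu}=-n^{3/2}\lambda\,\ee^{ipu}$. Thus $\ee^{-\lambda t_n}$ is the symbol of $\ee^{t\mathbf L}$ if $a=\frac32$, and it tends to $1$ if $a<\frac32$. The variance of $e_0$ tends to $\frac12$. By Lemma \ref{lem:reduction} with $h_n=0$, Theorem \ref{theo:energy} follows once we show that
\begin{equation}\label{eq:goal}
[(\cL+\lambda)e_0]\to0 .
\end{equation}

Set $q_m=\ee^{im\theta}\omega_0\omega_m$ for $m\in\Z$. We have $\cL e_0=\xi_0\xi_1-\xi_{-1}\xi_0+e_1+e_{-1}-2e_0$. So, by \eqref{eq:split} and \eqref{eq:shift},
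\begin{equation}\label{eq:Le}
\cL e_0\equiv-2i\mu^2\sin\theta\;q_1-4\sin^2\theta\;e_0-2i\ee^{i\theta}\sin\theta\;(\zeta_0\xi_1+\mu\omega_0\zeta_1).
\end{equation}
We shall cancel the term in $q_1$ with a corrector.

\subsection{The corrector}

Let
\[
w=\cos\theta-i\mu\sin\theta,\qquad\rho=\frac{1-\sqrt{1-w^2}}{w},\qquad\text{so that}\quad w(1+\rho^2)=2\rho .
\]
Since $w=1+O(k)$ and $1-w^2=(1+\mu^2)\sin^2\theta+i\mu\sin k\sim ik$, we have
\begin{equation}\label{eq:rho}
1-\rho\sim\cos\theta-\rho\sim\sqrt{ik},\qquad 1-|\rho|\sim\sqrt{|k|/2}.
\end{equation}
In particular $|\rho|<1$. Define
\[
Q=\frac12\sum_{m\in\Z}\rho^{|m|}q_m ,
\]
and define $\cS Q$, $\cA Q$ and $\cL Q$ term by term. These series converge absolutely for $\|\cdot\|_k$, so \eqref{eq:basic} passes from the partial sums to $Q$.

By \eqref{eq:shift} we have $q_{-m}\equiv q_m$, and likewise $\cS q_{-m}\equiv\cS q_m$. The $q_m$ with $m\ge1$ are orthogonal for $\|\cdot\|_k$ and have norm $\chi$. Hence
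\begin{equation}\label{eq:normQ}
\|Q\|_k\lesssim(1-|\rho|)^{-1/2}\lesssim|k|^{-1/4}.
\end{equation}

\begin{lem}\label{lem:LQ}
With $d_m=\ee^{-i\theta}\rho^{|m+1|}-\ee^{i\theta}\rho^{|m-1|}$, we have
\[
\cL Q\equiv-2(\cos\theta-\rho)\,q_1-2i\rho\sin\theta\;\xi_0\omega_0-2\sin^2\theta\;\omega_0^2+\sum_{m\ne0}d_m\,\ee^{im\theta}\zeta_0\omega_m .
\]
\end{lem}

\begin{proof}
By \eqref{eq:shift}, $\omega_x\omega_y\equiv\ee^{-i(x+y)\theta}q_{y-x}$. This gives
\begin{gather*}
\cS q_0\equiv-4\sin^2\theta\;q_0,\qquad \cS q_1\equiv2\cos\theta\;q_2-2q_1,\\
\cS q_m\equiv2\cos\theta\,(q_{m-1}+q_{m+1})-4q_m\qquad(m\ge2).
\end{gather*}
Summing over $m$,
\begin{equation}\label{eq:SQ}
\cS Q\equiv-2\sin^2\theta\;q_0-2(\cos\theta-\rho)\,q_1+\sum_{m\ge1}\rho^{m-1}\big(2(1+\rho^2)\cos\theta-4\rho\big)q_m .
\end{equation}
Next let $X_m=\ee^{im\theta}\xi_0\omega_m$, so that $\xi_x\omega_y\equiv\ee^{-i(x+y)\theta}X_{y-x}$. For every $m\in\Z$,
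\begin{align*}
\cA q_m&=\ee^{im\theta}\big((\xi_1-\xi_{-1})\omega_m+(\xi_{m+1}-\xi_{m-1})\omega_0\big)\\
&\equiv\ee^{-i\theta}(X_{m-1}+X_{-m-1})-\ee^{i\theta}(X_{m+1}+X_{-m+1}).
\end{align*}
Hence $\cA Q\equiv\sum_md_mX_m$. Now $d_0=-2i\rho\sin\theta$, and
\[
d_m+d_{-m}=-2i\sin\theta\;\rho^{m-1}(1+\rho^2)\qquad(m\ge1).
\]
Insert $X_m=\mu q_m+\ee^{im\theta}\zeta_0\omega_m$ for $m\neq0$. The resulting terms in $q_m$ combine with the series in \eqref{eq:SQ} into
\[
\sum_{m\ge1}\rho^{m-1}\big(2w(1+\rho^2)-4\rho\big)q_m=0 .
\]
The remaining terms are those of the statement.
\end{proof}

\subsection{Proof of \eqref{eq:goal}}

Let
\[
\alpha=-\frac{i\mu^2\sin\theta}{\cos\theta-\rho}.
\]
By \eqref{eq:rho}, we have $|\alpha|\lesssim|k|^{1/2}$ and $2i\alpha\rho\sin\theta\sim\lambda/2$. When we add $\alpha\cL Q$ to \eqref{eq:Le}, the terms in $q_1$ cancel, and
\[
(\cL+\lambda)e_0\equiv-\alpha\cL Q+R_1+R_2+R_3,
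\]
where
\begin{align*}
R_1&=\lambda e_0-2i\alpha\rho\sin\theta\;\xi_0\omega_0-2\sin^2\theta\;(2e_0+\alpha\omega_0^2),\\
R_2&=-2i\ee^{i\theta}\sin\theta\;(\zeta_0\xi_1+\mu\omega_0\zeta_1)+\alpha\sum_{|m|=1,2}d_m\,\ee^{im\theta}\zeta_0\omega_m,\\
R_3&=\alpha\sum_{|m|\ge3}d_m\,\ee^{im\theta}\zeta_0\omega_m .
\end{align*}
Recall that $|k|$ is of order $n^{-1}$, that $T$ is of order $n^{3/2}$, and that $|\lambda|T\lesssim1$. By \eqref{eq:rho}, for $m\neq0$,
\[
|d_m|\le\big(|1-\rho^2|+2|\sin\theta|\big)|\rho|^{|m|-1}\lesssim|k|^{1/2}|\rho|^{|m|-1},\qquad\text{so}\quad\sum_{m\ne0}|d_m|\lesssim1 .
\]
We now bound the four terms.

\begin{enumerate}[I)]
\item By \eqref{eq:basic} and \eqref{eq:normQ},
\[
[\alpha\cL Q]\le(2+|\lambda|T)\,|\alpha|\,\|Q\|_k\lesssim n^{-1/4}.
\]
\item The function $R_1$ depends only on $\omega_0$. Since $\xi_0\omega_0=2e_0+\frac\gamma2\omega_0^4$ and $2i\alpha\rho\sin\theta\sim\lambda/2$, its first two terms cancel to leading order, and the third is $O(k^2)$. Thus $\|R_1\|_k=o(|\lambda|)$, and $[R_1]\to0$ by \eqref{eq:basic}.
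\item The function $R_2$ is a sum of six products of degree two, each of norm $O(\gamma|k|)$. By Lemma \ref{lem:prod},
\[
[R_2]\lesssim\gamma|k|\,T^{3/4}\lesssim\gamma_n\,n^{1/8}.
\]
\item By Lemma \ref{lem:force} and the triangle inequality,
\[
[R_3]\lesssim|\alpha|\,\gamma\sqrt{T\log T}\lesssim\gamma_n\,n^{1/4}\sqrt{\log n}.
\]
\end{enumerate}
All four bounds tend to zero when $b>\frac14$. This proves \eqref{eq:goal}, and with it Theorem \ref{theo:energy}. \qed

\begin{rem}
The counterpart of $R_3$ is estimated in \cite[Section 6.4]{BGJS} using the noise alone. In the arXiv version, that computation replaces $\sum_{j\ge1}(\ee^{ijv}+\ee^{-ijv})$ by $-1$. This appears to leave out the Dirac mass at $v=0$, which carries the terms $\zeta_0\omega_m$ with large $|m|$. Here those terms are controlled by Lemma \ref{lem:force}, and that computation is not used.
\end{rem}

\end{document}
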